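\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\qed{\hfill$\square$}
\newenvironment{proof}{\noindent{\bf Proof}~}{\qed\medskip}
\newenvironment{numitem}{\refstepcounter{equation}\begin{enumerate}%
\item[(\theequation)]}{\end{enumerate}}
\def\Z{{\mathbb Z}}

\begin{document}

\begin{center}
{\large\bf On the iteration of operator strings in crystals of types A,\,B,\,C}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.}
{\small An \emph{operator string} is a composition of Kashiwara operators and
their inverses. We ask whether a given string can be applied indefinitely to a
given vertex of $B(\infty)$, the limit of the finite regular crystals of one
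type. We determine the decidability of this problem for every simple Lie
algebra other than $G_2$.

Firstly, for $A_n$ with $n\ge4$ and for $B_n$ and $C_n$ with $n\ge3$, we
construct one fixed string whose iteration simulates a universal counter
machine. So the problem is undecidable for these types. The same holds for
$D_n$ ($n\ge4$), $E_6$, $E_7$, $E_8$ and $F_4$.

Secondly, for $A_1$, $A_2$, $A_3$ and $B_2$, we show that every infinite orbit
of every string has a finite description of a simple form. This gives a
decision algorithm.}
\end{quote}

%-------------------- SEC. 1
\section{Introduction}\label{sec:intr}

A \emph{regular crystal}, in the sense of Kashiwara~\cite{Ka91}, records an
irreducible representation of a quantized enveloping algebra as a directed
graph with edges colored $1,\ldots,n$. The edges of color $i$ form disjoint
paths, so they define a partial invertible operator $F_i$ on the vertices. Once
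the Cartan type is fixed, these graphs $K(c)$ are indexed by tuples
$c\in\Z_+^n$. As $c$ grows, they exhaust an infinite graph $K(\infty)$, usually
denoted by $B(\infty)$.

A recurring aim in the combinatorial theory is to describe these graphs so
explicitly that one can see where a walk with prescribed colors leads.
Stembridge~\cite{Stem} found local axioms for the simply-laced types. Danilov,
Karzanov and Koshevoy obtained global pictures for two colors: an $A_2$-crystal
is glued from triangular ``sails''~\cite{A2}, and a $B_2$-crystal is described
by the ``worm model''~\cite{B2}. For more colors they constructed the
\emph{principal lattice} of an $A_n$-crystal, which is swept out by the powers
of $n$ particular operator strings~\cite{cross}. In~\cite{ABC} they used this
lattice to assemble $A_n$-crystals recursively and to pass to types B and C.
They also observed that the structure is already complicated for $n=3$. Later
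Hersh and Lenart~\cite{HL} exhibited, in type A of growing rank, relations of
arbitrarily high degree among the operators $F_i$ that do not follow from
Stembridge's relations.

In this paper we locate the rank at which the powers of a general string cease
to have any effective description. The question we study is the following
\emph{iteration problem}: given an operator string $S$ and a vertex $v$ of
$K(\infty)$, does $S^k$ act at $v$ for all $k$? Our main result
(Theorem~\ref{tm:main}) says that this problem is

(i) decidable for $A_1$, $A_2$, $A_3$ and $B_2=C_2$;

(ii) undecidable, even for one fixed string $S$, for all other simple types,
with the possible exception of $G_2$.

\noindent The answer for the series A, B, C is thus complete. The case $G_2$
remains open.

In suitable coordinates a string is a piecewise translation of a lattice. The
iteration of general piecewise affine maps and of flows with piecewise constant
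velocity is known to be undecidable~\cite{KCG,AMP}. In those results the map or
the flow is designed freely. Here it must be a word in three or four given
maps, and the main task is to show that such words are flexible enough. We
prove that the commutator of two neighboring operators shifts points along
L-shaped curves in a plane. Under suitable conditions its conjugates generate
all even finitary permutations of a planar lattice, much as in the groups of
Houghton~\cite{Hou}. With these permutations we make a point bounce between a
floor and a rising ceiling, and the times of the bounces carry out a
computation.

The remaining ingredients of the simulation are borrowed. Counters are stored
as exponents of primes, following Minsky~\cite{Min} and Conway~\cite{Con}.
Multiplication by means of points moving at chosen speeds is a familiar device,
cf.~\cite{AMP,DL}. Since crystal operators are invertible, we need the
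reversible machines of Morita~\cite{Mor}.

The plan is as follows. Section~\ref{sec:prelim} collects the known facts that
we use. The main theorem is stated in Section~\ref{sec:main}.
Section~\ref{sec:plane} studies two neighboring colors.
Section~\ref{sec:machine} proves the undecidability, and
Section~\ref{sec:illustr} gives two illustrations. The decidable types are
treated in Section~\ref{sec:tame}. Three computational claims are verified in
the Appendix.

%-------------------- SEC. 2
\section{Preliminaries}\label{sec:prelim}

We write $[P]$ for 1 if the statement $P$ is true and for 0 otherwise, and put
$z^+:=\max\{z,0\}$.

\subsection{Crystals and operator strings}

Fix a Cartan matrix $(m_{ij})$ of finite type, where
$m_{ij}=\langle\alpha_j^\vee,\alpha_i\rangle$. The graph $K(\infty)$ has a
unique vertex $s$ without incoming edges, its \emph{source}. Each $K(c)$ is an
induced subgraph of $K(\infty)$ with the same source, and any finite set of
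vertices lies in $K(c)$ when all $c_i$ are large~\cite{Ka91,Ka93}.

An \emph{operator string} is a word in the letters $F_i$ and $F_i^{-1}$,
applied from right to left. It \emph{acts} at a vertex if all edges that it has
to traverse exist. Its \emph{weight} is the tuple whose $i$-th entry is the sum
of the exponents of $F_i$. Every vertex is of the form $U(s)$ for a string $U$.

\subsection{The coordinate model}\label{ssec:coord}

Take an infinite sequence of colors $i_1,i_2,\ldots$ in which consecutive terms
differ and each color occurs infinitely often. For a finitely supported integer
vector $x=(x_1,x_2,\ldots)$, put
$$
\sigma_k(x):=x_k+\sum_{l>k}m_{i_li_k}x_l,\qquad
t_i(x):=\max\{\sigma_k(x)\colon i_k=i\}.
$$
Let $F_i$ add 1 to $x_k$, where $k$ is the least index of color $i$ with
$\sigma_k=t_i$. Let $F_i^{-1}$ act if and only if $t_i>0$, subtracting 1 from
$x_k$ for the greatest such index.

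\begin{theorem}{\rm\cite{Ka93,NZ}}\label{tm:model}
The component of the zero vector in this graph is $K(\infty)$, and $t_i(x)$ is
the length of the maximal $i$-path ending at $x$.
\end{theorem}

We also use the following fact (see~\cite{Lit,Nak}).
\begin{numitem}
If $i_1,\ldots,i_N$ is a reduced word for the longest element of the Weyl
group, then every vertex of $K(\infty)$ has $x_k=0$ for $k>N$.
\label{eq:w0}
\end{numitem}

All our vectors will be supported on an initial part of the sequence in which
no color occurs more than twice. The two coordinates of color $i$ in this part
are denoted by $a_i$ and $b_i$, in this order. We write $z_i$ for the value of
$\sigma$ at the position of $b_i$, and $z_i+d_i$ for its value at the position
of $a_i$. So $d_i$ equals $a_i+b_i$ plus a combination of the coordinates lying
between them.

The \emph{free operator} of color $i$ adds 1 to $a_i$ if $d_i\ge0$, and to
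$b_i$ if $d_i<0$. Either way $d_i$ increases by 1. Hence this operator is a
bijection of the whole lattice. Its inverse subtracts 1 from $a_i$ if $d_i>0$,
and from $b_i$ otherwise. If a color occurs only once, its coordinate is called
$b_i$, and the free operator increases it by 1. All $\sigma_k$ beyond the
initial part vanish, and therefore
\begin{numitem}
at a vertex with $z_i>0$, both $F_i$ and $F_i^{-1}$ act, and they agree with
the free operator and its inverse.
\label{eq:free}
\end{numitem}
We use the same letters $F_i$ for the free operators, and speak of the
\emph{free action} of a string.

\subsection{Two-counter machines}\label{ssec:cm}

A \emph{two-counter machine} has finitely many states, two counters with values
in $\Z_+$, and finitely many instructions $\xi\to\eta$ between states. An
instruction does one of the following to one counter: it tests that the counter
is zero, tests that it is positive, adds 1, subtracts 1 (if the counter is
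positive), or leaves it alone. The machine \emph{halts} when no instruction
applies. It is \emph{deterministic} if any two instructions leaving the same
state are the two opposite tests of one counter. It is \emph{reversible} if the
same holds for any two instructions entering the same state.

\begin{theorem}{\rm\cite{Mor}}\label{tm:morita}
There is a deterministic reversible two-counter machine $\mathcal M$ for which
it is undecidable whether $\mathcal M$ halts when started in its initial state
with given counter values.
\end{theorem}

We may assume that no instruction is a loop and that each ordered pair of
states carries at most one instruction. To achieve this, replace every
$\xi\to\eta$ by $\xi\to\xi'\to\eta$ with a new state $\xi'$. The first half
performs the old instruction. The second half repeats it if it is a test, and
does nothing otherwise. This preserves determinism and reversibility. We number
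the states $0,\ldots,Q-1$, the initial one being 0.

Counter values $e_1,e_2$ are represented by any \emph{register}
$\nu=2^{e_1}3^{e_2}5^{e_3}$, where $e_3\in\Z_+$ is arbitrary. Whether an
instruction applies depends only on $\nu$ modulo 6. Its effect is to multiply
$\nu$ by its \emph{ratio} $\rho\in\{1,2,3,\frac12,\frac13\}$.

%-------------------- SEC. 3
\section{Iterating an operator string}\label{sec:main}

An instance of the iteration problem consists of two strings $S$ and $U$. The
question is whether $S^kU$ acts at the source of $K(\infty)$ for every $k\ge0$.

\begin{theorem}\label{tm:main}
{\rm(i)} The iteration problem is decidable for the types $A_1$, $A_2$, $A_3$
and $B_2=C_2$.

{\rm(ii)} For each of the types $A_n$ $(n\ge4)$, $B_n$ and $C_n$ $(n\ge3)$,
$D_n$ $(n\ge4)$, $E_6$, $E_7$, $E_8$, $F_4$, there is a string $S$ such that
the iteration problem is undecidable with this $S$ fixed and $U$ as the input.
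\end{theorem}

Part~(ii) is proved in Section~\ref{sec:machine}, and part~(i) in
Section~\ref{sec:tame}. Here is a consequence for finite crystals.

\begin{corollary}
For $S$ as in~{\rm(ii)}, let $k(U)$ be the supremum of those $k$ for which
$S^kU$ acts at the source of at least one finite crystal $K(c)$. The finite
values of $k(U)$ are not bounded by any computable function of the length
of~$U$.
\end{corollary}

Indeed, a string acts at the source of some $K(c)$ if and only if it does so in
$K(\infty)$, and this can be checked by Theorem~\ref{tm:model}. A computable
bound would therefore solve the iteration problem.

\medskip\noindent
{\bf Remark 1.} The string $S$ in~(ii) uses only four colors in type A, and
only three in types B and C. It is built from the program of $\mathcal M$ and
is very long. We do not write it out.

\medskip\noindent
{\bf Remark 2.} Neither argument covers $G_2$. The simulation needs at least
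three colors. The decision algorithm needs each color to occur at most twice in
a reduced word as in~\eqref{eq:w0}, whereas in $G_2$ each occurs three times.

%-------------------- SEC. 4
\section{Two neighboring colors}\label{sec:plane}

When the coordinates of two neighboring colors alternate, the free operators
act on the corresponding pair $(p,q)$ of values $d_i$ by the permutations
\begin{equation}\label{eq:fg}
f(p,q)=(p+1,\;q-\alpha[p<0]),\qquad g(p,q)=(p-\beta[q\ge0],\;q+1)
\end{equation}
of $\Z^2$. Here $-\alpha$ and $-\beta$ are the two Cartan coefficients. We
consider words in generators and their inverses in two situations:
\begin{itemize}
\item[(G1)] $\alpha\beta=2$, and the generators are $f,g$;
\item[(G2)] $\alpha=\beta=1$, and the generators are $f,g$ and a translation
$e(p,q)=(p-m,q)$, where $m\ge1$.
\end{itemize}
Put $\kappa:=f^{-1}g^{-1}fg$. A word is called \emph{neutral} if it is a
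product of conjugates of $\kappa^{\pm1}$. Each generator has exponent sum zero
in such a word. Let $\Lambda:=\beta\Z\times\alpha\Z$. The generators act on
$\Z^2/\Lambda$ by translations, so a neutral word preserves every coset of
$\Lambda$. A \emph{row} of $\Lambda$ is the set of its points with a given $q$.

\begin{lemma}\label{lm:plane}
In both situations the following hold.

{\rm(i)} For each row of $\Lambda$ there is a neutral word that shifts the far
left part of this row by $(-\beta,0)$ and fixes the far left part of every
other row.

{\rm(ii)} Every even permutation of $\Lambda$ with finite support is the
restriction to $\Lambda$ of a neutral word.
\end{lemma}

\begin{proof}
We start from a formula which is checked in the Appendix.

\medskip\noindent
{\bf Claim 1}~ \emph{One has $\kappa(p,q)=(p,q-\alpha)$ if $0\le p<\beta$ and
$q\ge\alpha$, and $\kappa(p,q)=(p-\beta,q)$ if $p<\beta$ and $0\le q<\alpha$.
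All other points are fixed.}
\medskip

So on each coset of $\Lambda$ the permutation $\kappa$ has one nontrivial
cycle. This cycle is infinite and L-shaped: it descends a column and then runs
to the left along a row.

For $p<0$, the map $f$ is the translation by $(1,-\alpha)$. Hence
$f^{-k}\kappa f^k$ satisfies~(i) for the row $q=k\alpha$.

To prove~(ii), let $\kappa_u$ be the conjugate of $\kappa$ by the translation
by $u\in\Z^2$. Take $u=(p,q)$ and $u'=(p',q')$ with $p'\le p-4$ and
$q'\le q-4$. On each coset, the nontrivial cycles of $\kappa_u$ and
$\kappa_{u'}$ have exactly one common point $o$, where the row of the former
meets the column of the latter. Therefore, on this coset the commutator
$\kappa_u\kappa_{u'}\kappa_u^{-1}\kappa_{u'}^{-1}$ is a 3-cycle on
$$
\Delta(o):=\{o,\;o-(\beta,0),\;o-(0,\alpha)\}.
$$
The points $o$ for the different cosets fill a $\beta\times\alpha$ box with
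lower left corner $(p',q)$. The commutator depends only on this corner, and we
denote it by $\theta_{(p',q)}$. We assert that, for some $C$,
\begin{numitem}
$\theta_o$ is given by a neutral word for every $o$ in the quadrant
$\Omega:=\{(p,q)\colon p\le-C,\ q\ge C\}$.
\label{eq:theta}
\end{numitem}

Consider~(G1). The map $g$ translates the half-plane $q\ge0$ by $(-\beta,1)$.
So $g\kappa g^{-1}=\kappa_{(-\beta,1)}$, which has support in the quadrant
$p<0$, $q\ge0$. The maps $g$ and $f^{-1}$ translate this quadrant into itself
by the vectors $(-\beta,1)$ and $(-1,\alpha)$, and these form a basis of $\Z^2$
since $\alpha\beta=2$. Thus $\kappa_u$ is given by a neutral word for all
integer points $u$ of an angle spanned by these two vectors. This angle
contains arbitrarily large squares arbitrarily far from both axes, so some
$\theta_o$ far from both axes is given by a neutral word. There $f^{\pm1}$ and
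$g^{\pm1}$ are translations, and each unit vector is a sum of boundedly many of
their vectors. So conjugation can move $o$ by any unit vector as long as $o$
stays far from the axes. This gives~\eqref{eq:theta}.

Consider~(G2). Conjugating by powers of $g$ and $e$, we obtain $\kappa_u$ for
all $u=(jm-k,k)$ with $k\ge0$ and $j\in\Z$. Hence $u'$ can be chosen with any
given $p'$ and with $q'<m$, and $u$ can be chosen with any given $q\ge m+4$ and
with $p$ as large as we wish. This gives~\eqref{eq:theta} again.

The triples $\Delta(o)$ for $o\in\Lambda\cap\Omega$ form a connected hypergraph
covering $\Lambda\cap\Omega$. So the corresponding 3-cycles generate all even
finitary permutations of $\Lambda\cap\Omega$. Finally, $g^2$ preserves
$\Lambda$, and a high power of it takes any given finite set into $\Omega$.
Conjugation by this power proves~(ii).
\end{proof}

%-------------------- SEC. 5
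\section{Deriving a counter machine from $A_4$-, $B_3$- and $C_3$-crystals}
\label{sec:machine}

In this section we prove Theorem~\ref{tm:main}(ii). Every Dynkin diagram listed
there, except $D_4$, contains one of the following subdiagrams, whose colors we
renumber.

\smallskip
\emph{Case A}: a path $0,1,2,3$ of type $A_4$. Put $\alpha=\beta=1$.

\emph{Case BC}: a path $1,2,3$ of type $B_3$ or $C_3$, with the double edge
between 1 and 2. Put $\alpha:=-m_{12}$ and $\beta:=-m_{21}$, so that
$\alpha\beta=2$.
\smallskip

We handle the two cases together. In Case BC, set $b_0=0$ and omit the
operator $F_0$ and the quantity $z_0$. The type $D_4$ is postponed to the end
of the section.

\subsection{Additional relations}

Let the sequence of colors begin with $1,2,3,0,1,2,3$. The corresponding
coordinates are $(a_1,a_2,a_3,b_0,b_1,b_2,b_3)$, and
\begin{gather*}
d_1=a_1+b_1-\beta a_2-b_0,\qquad d_2=a_2+b_2-a_3-\alpha b_1,\qquad
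d_3=a_3+b_3-b_2,\\
z_0=b_0-b_1,\qquad z_1=b_1-\beta b_2,\qquad z_2=b_2-b_3,\qquad z_3=b_3.
\end{gather*}
The free operators have the following properties.
\begin{numitem}
On $(d_1,d_2)$, the operators $F_1,F_2,F_0$ act as $f,g,e$, with the
coefficients $\alpha,\beta$ and with $m=1$.
\label{eq:low}
\end{numitem}
\begin{numitem}
On $(d_2,d_3)$, the operators $F_2,F_3$ act as $f,g$ with both coefficients
equal to 1. As long as $d_1<0$, the operators $F_1^{\pm1}$ act on this pair as
$e^{\pm1}$ with $m=\alpha$, and they do not change $a_1$.
\label{eq:up}
\end{numitem}
One letter changes each $d_i$ and each $z_i$ by at most 2. By~\eqref{eq:free},
\begin{numitem}
a string of length $\ell$ in these colors acts at every vertex with all
$z_i>2\ell$, and its action there is the free one.
\label{eq:deep}
\end{numitem}

For a positive integer $L$, to be chosen later, define
$$
v_0:=L\cdot(3,2,1,4,3,2,1)\quad\mbox{or}\quad
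v_0:=L\cdot(1+\beta,\,3+\alpha,\,1,\,0,\,1+2\beta,\,2,\,1)
$$
in Cases A and BC, respectively. Then all $d_i=0$ and all $z_i=L$. The vector
$v_0$ is a vertex of $K(\infty)$, because its coordinates can be filled in from
left to right by the operators $F_i$. Indeed, the coordinate being filled has
$\sigma\ge0$, all later ones have $\sigma=0$, and $d_i$ is negative until $b_i$
is complete.

Define the \emph{clock string}
$$
D:=F_2F_1F_0\ \mbox{ in Case A},\qquad D:=F_2F_1^{\beta}F_2\ \mbox{ in Case BC}.
$$
It follows from~\eqref{eq:fg} that, in the plane $(d_1,d_2)$, the string $D$
fixes $(0,0)$, preserves $\Lambda$, and translates the far left part of each
row along itself.

Consider any vector obtained from $v_0$ by the free action of a string whose
weight is $Y$ times the weight of $D$. Put $X:=-d_1/\beta$. Let $A_1$ and $A_3$
be the increments of $a_1$ and $a_3$ relative to $v_0$. Then
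\begin{gather}
d_2=\alpha A_1-A_3,\qquad d_3=X-Y,\label{eq:d}\\
z_0=L+A_1,\quad z_1=L-A_1+\beta X,\quad z_2=L+A_3+Y-X,\quad z_3=L-A_3.
\label{eq:z}
\end{gather}
To see this, put $N_0:=b_0$ and $N_i:=a_i+b_i$. The definitions give
\begin{gather*}
d_2=(N_2-\alpha N_1)+\alpha a_1-a_3,\qquad X-d_3=N_2-N_3+\frac{N_0-N_1}{\beta},\\
z_0=(N_0-N_1)+a_1,\qquad z_1=(2N_1-N_0-\beta N_2)-a_1+\beta X,
\end{gather*}
and also $z_2=a_3-d_3$ and $z_3=N_3-a_3$. Adding the weight of $D$ to $(N_i)$
increases $X-d_3$ by 1. It changes neither $N_3$ nor the three expressions in
parentheses.

We regard $X$ as the \emph{height} of a moving point and $Y$ as the height of a
\emph{ceiling}. We call $Y-X$ the \emph{gap} and $d_2$ the \emph{code}.

\subsection{The intended motion}\label{ssec:motion}

Time $\tau$ will count the applications of $S$, up to an additive constant. The
ceiling rises at speed $w$, so that $Y=w\tau$. The point falls at speed $u$,
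and it rises at speed $u_\rho$ while an instruction of ratio $\rho$ is being
executed. Here
$$
w:=1512,\qquad u:=\frac w4,\qquad u_\rho:=\frac{5\rho\,w}{5\rho-1}.
$$
All these speeds are multiples of 6, and $u_\rho>w$. For $0\le\xi<Q$ and
$\eta\in\Z_+$, put
$$
\gamma(\xi,\eta):=2(\alpha Q\eta-\xi).
$$
These numbers are even and pairwise distinct.

The state $\xi$ with the register $\nu$ is represented by the falling motion
\begin{equation}\label{eq:fall}
X=u(\nu/6-\tau),\qquad d_2=\gamma(\xi,\xi).
\end{equation}
Suppose that an instruction $\xi\to\eta$ of ratio $\rho$ applies. Then at the
time $\nu/6$ the point leaves the floor $X=0$ with the rising motion
\begin{equation}\label{eq:rise}
X=u_\rho(\tau-\nu/6),\qquad d_2=\gamma(\xi,\eta).
\end{equation}
Its gap is $(u_\rho-w)(\tau^*-\tau)$, where $\tau^*:=5\rho\nu/6$. At the time
$\tau^*$ it meets the ceiling and starts the falling motion for the state
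$\eta$ and the register $25\rho\nu$. The gap of this motion is
$(w+u)(\tau-\tau^*)$. The factor 25 does not affect the counters, so one round
performs one instruction of $\mathcal M$.

We observe this motion at integer times only. The fractional part of the time
$\nu/6$ then reveals $\nu$ modulo 6. This is how the point will select its
instruction.

\subsection{Construction of the string}

One step of the motion is split into two maps. The first one, $\psi$, performs
the free flight and the reflection at the floor. It is defined on the following
pairs $(X,d_2)$, where $r\in\{0,\ldots,5\}$.
\begin{itemize}
\item[(a)] $(X,\gamma(\xi,\xi))\mapsto(X-u,\gamma(\xi,\xi))$ for $X\ge u$.
\item[(b)] $(X,\gamma(\xi,\eta))\mapsto(X+u_\rho,\gamma(\xi,\eta))$ for $X>0$,
where $\xi\to\eta$ is an instruction of ratio $\rho$.
\item[(c)] $(ur/6,\gamma(\xi,\xi))\mapsto(u_\rho(1-r/6),\gamma(\xi,\eta))$ if
an instruction $\xi\to\eta$ of ratio $\rho$ applies to the registers
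$\nu\equiv r\pmod 6$.
\item[(d)] $(ur/6,\gamma(\xi,\xi))\mapsto(0,\gamma(\xi,Q+r))$ if no instruction
leaving $\xi$ applies to these registers.
\end{itemize}
The map $\psi$ is injective. In particular, the images in~(b) have $X>u_\rho$,
while those in~(c) have $X\le u_\rho$.

\begin{lemma}\label{lm:W}
There is a string $W$ in the colors $0,1,2$, of the same weight as $D^w$, whose
free action on $(X,d_2)$ extends $\psi$.
\end{lemma}

\begin{proof}
Identify $(X,d_2)$ with the point $(-\beta X,d_2)$ of $\Lambda$, and
use~\eqref{eq:low}. The domain of $\psi$ lies in finitely many rows. By
Lemma~\ref{lm:plane}(i), we can multiply $D^w$ by a neutral word so that the
product $W'$ agrees with $\psi$ outside a finite subset $E$ of this domain.

Since $W'$ and $\psi$ are injective, neither $W'(E)$ nor $\psi(E)$ meets the
image of the rest of the domain. Choose a permutation of $W'(E)\cup\psi(E)$
taking $W'(x)$ to $\psi(x)$ for all $x\in E$. If it is odd, multiply it by a
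transposition in a row that is not otherwise involved. By
Lemma~\ref{lm:plane}(ii), the result is given by a neutral word $W''$. Put
$W:=W''W'$.
\end{proof}

The second map, $\chi$, performs the reflection at the ceiling. We describe it
on pairs (gap, code). For each instruction $\xi\to\eta$ of ratio $\rho$, take
every $r\in\{0,\ldots,5\}$ such that $r\equiv-5\rho\nu\pmod6$ for some register
$\nu$ to which this instruction applies, and form the transposition
\begin{equation}\label{eq:chi}
\bigl(-(u_\rho-w)r/6,\ \gamma(\xi,\eta)\bigr)\ \longleftrightarrow\
\bigl((w+u)r/6,\ \gamma(\eta,\eta)\bigr).
\end{equation}
These transpositions are disjoint. The only possible coincidence is between the
right-hand sides for two instructions entering the same state $\eta$. By
reversibility, these are opposite tests of one counter. Then $\rho=1$ and
$r\equiv\nu\pmod6$ for both. The prime of this counter divides $r$ for one
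instruction and does not for the other, so there is no coincidence.

Let $\chi$ be the product of all transpositions~\eqref{eq:chi}. If it is odd,
multiply it by a transposition of two pairs with odd codes.

\begin{lemma}\label{lm:V}
There are a string $V$ of weight zero and a number $Y_0$ such that, whenever
$Y\ge Y_0$, the free action of $V$ preserves $a_1$ and transforms the pair
{\rm(gap, code)} by $\chi$.
\end{lemma}

\begin{proof}
By~\eqref{eq:d}, we may regard $\chi$ as a permutation of the plane
$(d_2,d_3)$. Express it by a neutral word in situation~(G2) with $m=\alpha$.
Substitute $F_2,F_3,F_1$ for $f,g,e$, and call the resulting string $V$. Let
$\ell$ be its length. Since $Y=-d_1/\beta-d_3$, for large $Y$ we have
$d_1<-2\ell$ or $d_3<-2\ell$.

In the former case, $d_1$ stays negative throughout, and~\eqref{eq:up} gives
the assertion. In the latter case, $d_3$ stays negative throughout. Then
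$F_3^{\pm1}$ changes only $b_3$, which does not occur in $d_2$. So every
occurrence of the commutator of $F_2$ and $F_3$ acts trivially, and hence so
does $V$. By Claim~1, the neutral word for $\chi$ also fixes this point
$(d_2,d_3)$.
\end{proof}

For $r=0,\ldots,5$, Lemma~\ref{lm:plane}(ii) provides a string $U_r$ of weight
zero in the colors $0,1,2$ that takes $(X,d_2)=(0,0)$ to $(ur/6,0)$. None of
the strings $D$, $U_r$, $VW$ depends on $L$. Let $\ell$ bound their lengths.
Now fix
$$
L:=2Q^2+2\ell,\qquad S:=V\,W\,F_1^{2\ell+1}F_1^{-(2\ell+1)}.
$$
The last two factors serve as a test. They act at a vertex if and only if
$t_1>2\ell$, and then they return the same vertex.

\subsection{Verification}

Given counter values $e_1,e_2$, choose $\nu=2^{e_1}3^{e_2}5^{e_3}$ so large
that $\tau_0:=\lfloor\nu/6\rfloor$ satisfies $w\tau_0\ge\max\{Y_0,4w\}$. Let
$r$ be the residue of $\nu$ modulo 6. Put
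$$
v:=U_rD^{w\tau_0}(v_0).
$$
By~\eqref{eq:z}, all $z_i$ are at least $L$ after each application of $D$. So
$v$ is a vertex, by~\eqref{eq:deep}. A string $U$ with $U(s)=v$ is computable
from $e_1,e_2$. In view of Theorem~\ref{tm:morita}, it remains to prove the
following.

\begin{prop}\label{pr:sim}
All powers of $S$ act at $v$ if and only if $\mathcal M$ does not halt on the
input $(e_1,e_2)$.
\end{prop}

\begin{proof}
We show by induction that, until rule~(d) is used, $S^k(v)$ exists and has two
properties:

(1) it represents the motion of Section~\ref{ssec:motion} at the time
$\tau=\tau_0+k$; in particular, $0\le X\le Y=w\tau$;

(2) if its code is $\gamma(\xi,\eta)$, where $\xi=\eta$ is allowed, then
$A_1=2Q\eta$ and $A_3=2\xi$.

For $k=0$ we have~\eqref{eq:fall} with $\xi=0$. Also $A_3=0$ since color 3 has
not been used after $v_0$, and then $A_1=0$ by~\eqref{eq:d}.

Suppose that (1) and (2) hold. Then~\eqref{eq:z} gives $z_i>L-2Q^2=2\ell$ for
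all $i$. So the test is passed, and $VW$ acts freely by~\eqref{eq:deep}. It
increases $Y$ by $w$ and applies $\psi$ followed by $\chi$. There are four
cases.

\smallskip
\emph{Case 1}: the point is falling and $X\ge u$. Rule~(a) applies. The new gap
is at least $w+u$, so $\chi$ does nothing.

\emph{Case 2}: the point is falling, $X<u$, and an instruction $\xi\to\eta$
applies to the current register $\nu$. By~\eqref{eq:fall}, we have
$\tau=\lfloor\nu/6\rfloor$ and $X=ur/6$ with $r\equiv\nu\pmod6$. Rule~(c) gives
the value of~\eqref{eq:rise} at the time $\tau+1$. The new gap is positive
since $u_\rho<4w$, so $\chi$ does nothing. The string $W$ preserves $a_3$.
Hence $A_1$ becomes $2Q\eta$, by~\eqref{eq:d}.

\emph{Case 3}: the point is rising. Rule~(b) applies. If $\tau+1<\tau^*$, the
new gap is positive and $\chi$ does nothing. Otherwise $\tau+1-\tau^*=r/6$,
where $0\le r\le5$ and $r\equiv-5\rho\nu\pmod6$. Then the pair (gap, code) is
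the left-hand side of~\eqref{eq:chi}, and the right-hand side belongs to the
next falling motion. The string $V$ preserves $a_1$. Hence $A_3$ becomes
$2\eta$, by~\eqref{eq:d}.

In these three cases, whenever $W$ or $V$ keeps the code, it keeps both $A_1$
and $A_3$, again by~\eqref{eq:d}. So (1) and (2) persist.

\emph{Case 4}: the point is falling, $X<u$, and no instruction applies.
Rule~(d) gives $X=0$ and $A_1=2Q(Q+r)\ge2Q^2$, and $\chi$ does nothing. Now
$d_1=0$, and $z_1\le2\ell$ by~\eqref{eq:z}. Hence $t_1\le2\ell$, and $S$ does
not act at the new vertex.
\smallskip

Every round takes finite time. Therefore, Case~4 occurs if and only if
$\mathcal M$ halts.
\end{proof}

Finally, consider $D_4$, with the central color 2 and the other colors
$1,1',3$. We pass to symmetric vertices, in the manner of the symmetric
extracts of~\cite{ABC}. Begin the sequence of colors with $1,1',2,3,1,1',2,3$,
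and take the vectors with $a_1=a_{1'}$ and $b_1=b_{1'}$. The operators of
colors 1 and $1'$ do not affect each other's values $\sigma_k$. After replacing
$F_1$ by $F_1F_{1'}$, all formulas become those of Case~BC with $\alpha=2$ and
$\beta=1$, and the same proof applies.

This completes the proof of Theorem~\ref{tm:main}(ii).

%-------------------- SEC. 6
\section{Illustrations}\label{sec:illustr}

\subsection{One round of the motion}

Let $\nu=750=2\cdot3\cdot5^3$, and let the instruction subtract 1 from the
second counter. Then $\rho=\frac13$ and $u_\rho=3780$. The point leaves the
floor at the time 125 and meets the ceiling at the time $208\frac13$. At
$\tau=209$ the string $W$ gives $X=317520$ and $Y=316008$, so the gap is
$-1512$. This is the left-hand side of~\eqref{eq:chi} for $r=4$, and $\chi$
changes the gap to $1260$. Now $X=314748=378\,(6250/6-209)$. The new register
is $6250=2\cdot5^5$, as required.

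\subsection{$A_2$-crystals}\label{ssec:A2}

Lemma~\ref{lm:plane}(ii) fails for $\alpha=\beta=1$ without the translation
$e$. To see why, put
$$
I(p,q):=\min\{q,\,-p,\,q-p\},\qquad J(p,q):=p+q^+.
$$

\noindent
{\bf Claim 2}~ \emph{Let $\alpha=\beta=1$. Then $f$ transforms $(I,J)$ into
$(I-1,\,J+[I\le0])$, and $g$ transforms it into $(I+1,\,J)$.}
\medskip

The proof is in the Appendix. By this claim, a word with equal exponent sums in
$f$ and $g$ preserves $I$ and changes $J$ by an amount depending only on $I$.
Under iteration, a point moving along a row can therefore never turn back. This
is the reason why our construction needs the color 0 in type A. It will also be
the key to the case $A_3$ below.

%-------------------- SEC. 7
\section{Orbits in $B_2$- and $A_3$-crystals}\label{sec:tame}

In this section we prove Theorem~\ref{tm:main}(i). An instance for $A_1$ or
$A_2$ is an instance for $A_3$ that uses fewer colors, so it suffices to treat
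$B_2$ and $A_3$. We take the reduced words $(1,2,1,2)$ and $(1,3,2,1,3,2)$.
Then
\begin{align*}
B_2:&\quad d_1=a_1+b_1-\beta a_2,\quad d_2=a_2+b_2-\alpha b_1;\\
A_3:&\quad d_1=a_1+b_1-a_2,\quad d_2=a_2+b_2-b_1-b_3,\quad d_3=a_3+b_3-a_2.
\end{align*}
By~\eqref{eq:w0}, each $F_i$ agrees with the free operator at every vertex. The
same is true for $F_i^{-1}$ whenever it acts. It acts if and only if the
coordinate selected by the free inverse has $\sigma>0$.

\subsection{Spirals}

Let $S$ have length $\ell$ and weight $(r_i)$, and put $R:=2\ell+1$. One
application of $S$ is called a \emph{step}. A step changes each $d_i$ by less
than $R$. Partition the lattice into \emph{cells} according to the values of
the $d_i$ truncated to $[-R,R]$.

For all points of a cell $C$, the letters of $S$ select the same coordinates.
So the free action of $S$ on $C$ is a translation. Moreover, $S$ acts at a
vertex in $C$ if and only if this vertex lies in a certain subset
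$C^\circ\subseteq C$, given by a computable finite system of linear
inequalities.

The \emph{itinerary} of an orbit is the sequence of cells that it visits. We
call an infinite sequence of cells a \emph{spiral} if, after a finite initial
part, it is the concatenation of the blocks
$$
C_1^{\lambda_1+\mu_1k}\,C_2^{\lambda_2+\mu_2k}\cdots C_m^{\lambda_m+\mu_mk},
\qquad k=0,1,2,\ldots,
$$
for some cells $C_j$ and integers $\lambda_j\ge1$, $\mu_j\ge0$. The exponents
denote repetition. Eventually periodic sequences are spirals.

\begin{theorem}\label{tm:spiral}
In the types $B_2$ and $A_3$, the itinerary of every infinite orbit of $S$ in
$K(\infty)$ is a spiral.
\end{theorem}

This implies Theorem~\ref{tm:main}(i). Indeed, a vertex and a spiral together
predict all points of the orbit. In the $k$-th block, the first and last
predicted points of the run in $C_j$ are polynomials in $k$ of degree at most
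2. By convexity, the orbit is infinite with the proposed itinerary if and only
if the initial part is correct and these two points lie in $C_j^\circ$ for all
$j$ and all $k\ge0$. This is a finite system of quadratic inequalities in one
variable, so it can be checked. Now compute the orbit and, in parallel, test
all spirals. One of the two processes terminates.

\subsection{Planar orbits}

\begin{lemma}\label{lm:spiral}
Let $T\colon\Z^2\to\Z^2$ change each coordinate of $(p,q)$ by less than $R$,
the increments depending only on the truncations of $p$ and $q$ to $[-R,R]$.
Suppose that the increment of $p$ is constant on each of the half-planes
$q\ge R$ and $q\le-R$, and that the increment of $q$ is constant on each of the
half-planes $p\ge R$ and $p\le-R$. Then the itinerary of every orbit of $T$ is
a spiral.
\end{lemma}

\begin{proof}
If a point repeats, the orbit is eventually periodic. Otherwise it tends to
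infinity, and we may assume that $\max\{|p|,|q|\}\ge3R$ throughout. This region
consists of parts of the four quadrants $|p|,|q|\ge R$, each of which is a
cell, and of the four half-strips between them. A step cannot jump over a
half-strip.

On a half-strip $H$ and on the two adjacent quadrants, the coordinate across
$H$ has a constant increment. Denote its absolute value by $n_H$. If the orbit
visits a half-strip with $n_H=0$, it stays in one cell forever. A half-strip
with $n_H>0$ is crossed in a bounded number of steps, always in the same
direction. So either the orbit ends up in one cell, or all four $n_H$ are
positive and the orbit turns around the origin forever in one direction.

Consider the latter case. Let $M$ be the product of the four numbers $n_H$. Let
$\phi$ move the points of each half-strip $H$ outward along $H$ by $M/n_H$.
Suppose that the orbit of $x\in H$ enters the next half-strip $H'$ at $x'$. In
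the quadrant between them, the coordinate along $H$ decreases in absolute value
by $n_{H'}$ per step, and the coordinate along $H'$ increases in absolute value
by $n_H$ per step. Hence the orbit of $\phi(x)$ crosses $H$ through the same
cells as the orbit of $x$, makes $M/(n_Hn_{H'})$ more steps in the quadrant,
and enters $H'$ at $\phi(x')$.

The points of a half-strip fall into finitely many classes modulo $\phi$. Since
the orbit tends to infinity, it contains a point $x$ and a later point
$\phi^j(x)$ with $j>0$. It then contains all $\phi^{jk}(x)$, and its parts
between consecutive ones are the blocks of a spiral.
\end{proof}

For $B_2$, the lemma applies to $(p,q)=(d_1,d_2)$. Indeed, if $|d_2|\ge R$,
then all letters of color 2 select the same coordinate, which determines the
increment of $d_1$. The same holds with the colors interchanged.

For $A_3$, each step changes $d_3-d_1$ by $r_3-r_1$. If $r_1=r_3$, this
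difference is constant, and the lemma applies to $(d_1,d_2)$ with $R$ replaced
by $R+|d_3-d_1|$. The resulting cells refine the original ones, so we are done.

\subsection{The case $r_1\ne r_3$}

By symmetry, let $r_3>r_1$. The sums $a_i+b_i$ are nonnegative at all vertices,
so an infinite orbit forces $r_i\ge0$ for all $i$.

\begin{lemma}\label{lm:escape}
From some time on, either $d_3\ge R$ at all times, or $d_1\le-R$ at all times.
\end{lemma}

Once this is known, Lemma~\ref{lm:spiral} applies to $(d_1,d_2)$ in the former
case and to $(d_3,d_2)$ in the latter, which proves Theorem~\ref{tm:spiral}.

\medskip
\begin{proof}
Put $\varepsilon:=r_3-r_1>0$ and $\delta:=r_2-r_1$. The constants in $O(\cdot)$
may depend on $S$ and on the initial vertex. At the time $k$ we have
$d_3-d_1=\varepsilon k+O(1)$. So for large $k$, the inequality $d_3<R$ implies
$d_1\le-R$. We also have:
\begin{numitem}
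a step changes $d_3$ by $r_3>0$ if $d_2\le-R$, and by $r_3-r_2$ if $d_2\ge R$.
\label{eq:d3}
\end{numitem}

An \emph{excursion} is a maximal time interval $k_0\le k<k_1$ on which
$d_3\ge R$. We may assume that there are infinitely many excursions, all
finite. It suffices to show that $d_1\le-R$ during every sufficiently late one.

At the times $k_0$ and $k_1$ we have $d_3=O(1)$, and so
$d_1=-\varepsilon k+O(1)$. By~\eqref{eq:d3}, $d_2(k_1)\ge-O(1)$, and
$d_2(k_1)=O(1)$ if $r_2\le r_3$. During the excursion the letters of color 3
change neither $d_1$ nor $d_2$, while $F_1,F_2$ act on this pair as $f,g$. Put
$I:=I(d_1,d_2)$ and $J:=J(d_1,d_2)$, and note that $d_1\le J$. By Claim~2,
\begin{numitem}
each step of an excursion changes $I$ by $\delta$, and changes $J$ by a bounded
amount depending only on $I$; this amount is $r_1$ for $I\le-R$, and 0 for
$I\ge R$.
\label{eq:IJ}
\end{numitem}

\emph{Case 1}: $\delta=0$. Then $r_2<r_3$, so $d_2(k_1)=O(1)$. Since $-d_1$ is
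large at both ends and $I$ is constant, we get $I=O(1)$ and $d_2(k_0)=O(1)$.
Now $J$ is an affine function of time, and it equals $-\varepsilon k+O(1)$ at
both ends. Hence $d_1\le J\le-\varepsilon k_0+O(1)$.

\smallskip
\emph{Case 2}: $\delta\ne0$. At most $2R$ steps have $|I|<R$, and the other
steps do not decrease $J$. Put $h':=d_2(k_1)^+$. Then throughout the excursion,
\begin{equation}\label{eq:bound}
d_1\le J\le J(k_1)+O(1)=-\varepsilon k_1+h'+O(1).
\end{equation}
If $r_2\le r_3$, then $h'=O(1)$ and we are done. So let $r_2>r_3$. Call
$h:=(-d_2(k_0))^+$ the \emph{depth} of the excursion, and let $\tilde h$ be the
depth of the next one. The following estimates are proved in the Appendix.

\medskip\noindent
{\bf Claim 3}~ \emph{If $r_2>r_3$, then every sufficiently late excursion
satisfies:}

(i) $\delta(k_1-k_0)\ge h-O(1)$;

(ii) $(r_2-r_3)h'\le r_3h+O(1)$;

(iii) $r_3\tilde h\le(r_2-r_3)h'+O(1)$.
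\medskip

By (ii) and (iii), $\tilde h\le h+C$ for a constant $C>0$. So an excursion of
large depth $h$ is preceded by $\lfloor h/(2C)\rfloor$ excursions of depth at
least $h/2$. By~(i), their total duration is at least a positive constant times
$h^2$. Hence $h=O(\sqrt{k_0})$, and $h'=O(\sqrt{k_0})$ by~(ii). So the
right-hand side of~\eqref{eq:bound} tends to $-\infty$.
\end{proof}

This completes the proofs of Theorems~\ref{tm:spiral} and~\ref{tm:main}.

%-------------------- Appendix
\section*{Appendix. Proofs of claims}

\subsection*{A.1 ~~Proof of Claim 1}

We have $\kappa(x)=x'$ if and only if $fg(x)=gf(x')$. By~\eqref{eq:fg}, the
maps $fg$ and $gf$ agree at $(p,q)$ in three regions. Their common value is

$(p+1,\;q+1-\alpha[p<0])$ if $q<0$;

$(p+1-\beta,\;q+1)$ if $q\ge0$ and $p\ge\beta$;

$(p+1-\beta,\;q+1-\alpha)$ if $q\ge\alpha$ and $p<0$.

\noindent At the remaining points, $q\ge0$ and $p<\beta$, so
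$fg(p,q)=(p+1-\beta,\,q+1-\alpha)$. If $q<\alpha$, this equals
$gf(p-\beta,q)$. If $q\ge\alpha$, then $p\ge0$, and it equals $gf(p,q-\alpha)$.
\qed

\subsection*{A.2 ~~Proof of Claim 2}

Consider $f$. If $p\ge0$, then $I=\min\{-p,q-p\}\le0$ both before and after the
move. The move adds 1 to $p$, so $I$ drops by 1 and $J$ grows by 1. If $p<0$,
then $I=\min\{q,-p\}$ both before and after the move. The move adds $(1,-1)$,
so $I$ drops by 1 and $J$ grows by $[q\le0]=[I\le0]$.

Consider $g$. If $q\ge0$, then $I=\min\{q,-p\}$ both before and after the move,
which adds $(-1,1)$. If $q<0$, then $I=\min\{q,q-p\}$ both before and after the
move, which adds $(0,1)$. In both cases $I$ grows by 1 and $J$ is unchanged.
\qed

\subsection*{A.3 ~~Proof of Claim 3}

The step leading to the time $k_0$ increases $d_3$. Since $r_2>r_3$,
\eqref{eq:d3} gives $d_2(k_0)\le O(1)$. Hence $I(k_0)=-h+O(1)$. Also
$-O(1)\le I(k_1)\le h'$. Put $\Theta:=k_1-k_0$. By~\eqref{eq:IJ},
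$$
h-O(1)\le\delta\Theta\le h+h'+O(1),
$$
which contains~(i).

At most $h/\delta+O(1)$ steps of the excursion have $I\le-R$. So $J$ grows by
at most $r_1h/\delta+O(1)$. On the other hand,
$J(k_1)-J(k_0)=h'-\varepsilon\Theta+O(1)$. Therefore,
$$
\delta h'\le\varepsilon(h+h')+r_1h+O(1).
$$
Since $\delta-\varepsilon=r_2-r_3$ and $\varepsilon+r_1=r_3$, this is~(ii).

To prove~(iii), we may assume that $\tilde h$ exceeds a large constant. Let the
next excursion begin at the time $k_2$. For $k_1\le k<k_2$ we have $d_3<R$ and
$d_1\le-R$. A step in this interval that starts with $d_3\le-R$ changes $d_2$
by $-\mu$, where $\mu:=r_1+r_3-r_2$. We follow the orbit backward from $k_2$.

Let $k'<k_2$ be the last time with $d_2>-R$. Then $k'\ge k_1-1$
by~\eqref{eq:d3}, and $d_2(k')=O(1)$. Each later step up to $k_2$ increases
$d_3$ by $r_3\ge1$, so all but $O(1)$ of these steps start with $d_3\le-R$.
Hence $\tilde h=\mu(k_2-k')+O(1)$. It follows that $\mu>0$ and
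$$
d_3(k')=-r_3\t{\,}\tilde h/\mu+O(1)\le-R.
$$

Let $k''<k'$ be the last time with $d_3>-R$. Then $k''\ge k_1$ and
$d_3(k'')=O(1)$. Each later step up to $k'$ decreases $d_2$ by $\mu$. So all
but $O(1)$ of these steps start with $d_2\ge R$ and decrease $d_3$ by
$r_2-r_3$. This gives $(r_2-r_3)(k'-k'')=r_3\tilde h/\mu+O(1)$, and hence
$$
d_2(k'')=\mu(k'-k'')+O(1)=\frac{r_3\tilde h}{r_2-r_3}+O(1).
$$
This value is large, so each of the $2R$ steps preceding $k''$ starts with
$d_2\ge R$ and decreases $d_3$. Thus $d_3>R$ at the time $k''-2R$, which forces
$k''-k_1\le2R$. Therefore, $h'=d_2(k'')+O(1)$, and~(iii) follows. \qed

\end{document}
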